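\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\T{\mathrm{T}}
\def\di{{\rm d}}
\def\vol{\mathrm{vol}}
\def\dv{\mathrm{div}}
\def\R{\mathbb{R}}
\let\p\partial
\let\<\langle
\let\>\rangle

\begin{document}

\title[Mixed scalar curvature and conformal products]{Mixed scalar curvature and conformal products on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Moroianu and Pilca, of conformal product structures on compact K\"ahler manifolds. It rests on the observation that an orthogonal splitting of the tangent bundle and its image under the complex structure have the same mixed scalar curvature.
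\end{abstract}

\maketitle

\section{Introduction}

The torsion-free connections preserving the conformal class of a Riemannian metric $g$ are known as Weyl connections. Each of them is determined by a $1$-form $\theta$, its Lee form, and the Levi-Civita connection corresponds to $\theta=0$. A Weyl connection preserving a non-trivial orthogonal splitting $\T M=T_1\oplus T_2$ is called a {\em conformal product structure} \cite{bm}, and the smaller of the dimensions of $T_1$ and $T_2$ is its {\em rank}.

Such structures are rare on compact manifolds of special holonomy. We refer to \cite{bfm} for closed Lee forms, to \cite{mpE} and \cite{lee} for Einstein metrics, to \cite{mpR} for reducible metrics, and to \cite{jiang} for metrics of constant curvature.

The compact K\"ahler case was settled by Moroianu and Pilca \cite[Theorems 4.1, 4.3 and 4.4]{mp}. In real dimension at least $4$, they showed that a structure with $\theta\not\equiv0$ has rank $1$, that $\theta$ vanishes on the parallel line field, and that the universal cover is the product of a K\"ahler manifold with a plane carrying a metric $e^{-2\varphi}\di s^2+\di t^2$. Their proof, the only one we know of, computes the action of the curvature on the involution defined by the splitting, contracts the result twice, and converts three traces involving $\nabla\theta$ into divergences. A second computation, based on the K\"ahler identities for $\di^c$ and $\delta^c$, is then needed in rank $1$.

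In this note we prove the same results without these two computations. The idea is to apply Walczak's classical formula for the total mixed scalar curvature \cite{wal} twice: to $T_1\oplus T_2$ and to the rotated splitting $JT_1\oplus JT_2$. Since $J$ is parallel, the two splittings have the same mixed scalar curvature and, in corresponding frames, the same connection forms. Subtracting the two formulas gives
$$\int_M\left(c_1\|\theta_2\|^2+c_2\|\theta_1\|^2\right)\vol^g=0,$$
where $\theta_k$ is the component of $\theta$ in $T_k$, and $c_k$ is a sum of squared sines of K\"ahler angles of planes in $T_k$ (Proposition \ref{key}). No derivative of $\theta$ is computed on the way. The first two assertions above follow together (Theorem \ref{rank}). In rank $1$, a single component of the curvature tensor then yields the local splitting of the metric (Proposition \ref{split}), from which we deduce the classification (Theorem \ref{class}).

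Let us indicate what is taken from earlier work. The statements are those of \cite{mp}, and our integral identity is equivalent to the one obtained there; the new point is its derivation from the rotated splitting. The comparison of $R_{X,\xi}\xi$ with $R_{JX,J\xi}\xi$ and the maximum argument in Proposition \ref{split} also come from \cite{mp}, although we reach the required equation more directly. A flat version of this step appears in \cite{jiang}, as does the special case of Walczak's formula for conformal products of constant curvature. The construction of coordinates on the universal cover follows \cite{mp}. Walczak's formula has a precursor in \cite{ran}, and was applied to holomorphic foliations of K\"ahler manifolds by Svensson \cite{sve}. We include its short proof, so that the argument depends only on textbook facts.

\section{Preliminaries}

All manifolds are connected and without boundary. On a Riemannian manifold $(M,g)$ we write $\<\cdot,\cdot\>$ for the metric and use it to identify vectors with $1$-forms. The Levi-Civita connection is $\nabla$, its curvature is $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$ for $1$-forms $\alpha,\beta$.

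\subsection{Weyl connections and conformal products}
The {\em Weyl connection} with {\em Lee form} $\theta\in\Omega^1(M)$ is the unique torsion-free connection $D$ with $Dg=-2\theta\otimes g$, namely
\begin{equation}\label{weyl}
D_ZX=\nabla_ZX+\theta(X)Z+\theta(Z)X-\<Z,X\>\theta .
\end{equation}

\begin{defn}
A {\em conformal product structure} of rank $r\ge1$ on $(M,g)$ consists of a Weyl connection $D$ and an orthogonal splitting $\T M=T_1\oplus T_2$ into $D$-parallel distributions with $\dim T_1\ge\dim T_2=r$. It is {\em orientable} if both distributions are.
\end{defn}

The two distributions are integrable, because $D$ has no torsion. If $X\in\Gamma(T_1)$ and $U\in\Gamma(T_2)$ are sections of an arbitrary orthogonal splitting, then $\<D_ZX,U\>=-\<X,D_ZU\>$. By \eqref{weyl}, the splitting is therefore $D$-parallel if and only if
\begin{equation}\label{cp}
\<\nabla_ZX,U\>=\theta(U)\<X,Z\>-\theta(X)\<U,Z\>,\qquad\forall X\in\Gamma(T_1),\ U\in\Gamma(T_2),\ Z\in\T M.
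\end{equation}
When $T_2$ is a line field with local unit section $\xi$, this condition reads
\begin{equation}\label{cp1}
\nabla_Z\xi=\<Z,\xi\>\theta-\theta(\xi)Z,\qquad\forall Z\in\T M.
\end{equation}

\subsection{The mixed scalar curvature}
Let $\T M=T_1\oplus T_2$ be any orthogonal splitting, not necessarily integrable. Given local orthonormal frames $\{e_i\}$ of $T_1$ and $\{f_a\}$ of $T_2$, we set
$$\omega_{ia}:=\<\nabla e_i,f_a\>,\qquad \Phi_{ij}:=\sum_a\omega_{ia}\wedge\omega_{ja},\qquad \Psi_{ab}:=\sum_i\omega_{ia}\wedge\omega_{ib}.$$
The {\em mixed scalar curvature} of the splitting is $\sigma:=\sum_{i,a}\<R_{f_a,e_i}e_i,f_a\>$.

\begin{lemma}[Walczak \cite{wal}]\label{walczak}
If $M$ is compact, then
$$\int_M\sigma\,\vol^g=\int_M\Big(\sum_{i,j}\Phi_{ij}(e_i,e_j)+\sum_{a,b}\Psi_{ab}(f_a,f_b)\Big)\vol^g.$$
\end{lemma}

\begin{proof}
The expression $\<\nabla_ZX,U\>$ is tensorial in $X\in\Gamma(T_1)$ and $U\in\Gamma(T_2)$. Hence the integrand on the right and the vector field $H:=\sum_{i,a}\big(\omega_{ia}(e_i)f_a-\omega_{ia}(f_a)e_i\big)$ do not depend on the frames. Fix a point, and choose frames which are parallel at this point for the connections induced on $T_1$ and $T_2$ by projection. There we have
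$$\nabla e_i=\sum_b\omega_{ib}\otimes f_b,\qquad \nabla f_a=-\sum_j\omega_{ja}\otimes e_j,$$
and consequently $\<R_{Z,W}e_i,f_a\>=\di\omega_{ia}(Z,W)$. Put $h:=\sum_{i,a}\big(f_a(\omega_{ia}(e_i))-e_i(\omega_{ia}(f_a))\big)$. Using the displayed formulas to express $[f_a,e_i]$, $\dv f_a$ and $\dv\, e_i$, we find
\begin{align*}
\sigma=\sum_{i,a}\di\omega_{ia}(f_a,e_i)&=h-\sum_{i,j,a}\omega_{ia}(e_j)\omega_{ja}(e_i)-\sum_{i,a,b}\omega_{ia}(f_b)\omega_{ib}(f_a),\\
\dv H&=h-\sum_{i,j,a}\omega_{ia}(e_i)\omega_{ja}(e_j)-\sum_{i,a,b}\omega_{ia}(f_a)\omega_{ib}(f_b).
\end{align*}
Thus $\sigma-\dv H$ is the integrand on the right, and the divergence theorem applies.
\end{proof}

\section{The case of surfaces}

For completeness, we first recover \cite[Proposition 3.1]{mp}.

\begin{prop}
Among compact oriented Riemannian surfaces, those admitting a conformal product structure are exactly the tori, with arbitrary metric.
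\end{prop}

\begin{proof}
Let $T_2$ be a line field on a surface and $T_1:=T_2^\perp$. Condition \eqref{cp} reduces to $\omega_{11}=\theta(f_1)e_1-\theta(e_1)f_1$, which has exactly one solution $\theta$. So a conformal product structure exists if and only if a line field does, that is, if and only if the Euler characteristic is zero.
\end{proof}

\section{K\"ahler manifolds of higher dimension}

From now on $(M,g,J)$ is a compact K\"ahler manifold of real dimension $n\ge4$. Given a conformal product structure, we write $\theta=\theta_1+\theta_2$ with $\theta_k\in T_k$, and define
$$c_1:=\sum_{i\ne j}\big(1-\<Je_i,e_j\>^2\big),\qquad c_2:=\sum_{a\ne b}\big(1-\<Jf_a,f_b\>^2\big).$$
These functions are non-negative and independent of the frames.

\begin{prop}\label{key}
Every conformal product structure on $(M,g)$ satisfies
\begin{equation}\label{zero}
c_1\|\theta_2\|^2=c_2\|\theta_1\|^2=0 .
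\end{equation}
\end{prop}

\begin{proof}
Consider the splitting $JT_1\oplus JT_2$, with the frames $\{Je_i\}$ and $\{Jf_a\}$. As $J$ is orthogonal and parallel, this splitting has the same forms $\omega_{ia}$, $\Phi_{ij}$, $\Psi_{ab}$ and the same mixed scalar curvature as $T_1\oplus T_2$. Applying Lemma \ref{walczak} to both and subtracting, we get $\int_M(Q_1+Q_2)\vol^g=0$, where
$$Q_1:=\sum_{i,j}\big(\Phi_{ij}(e_i,e_j)-\Phi_{ij}(Je_i,Je_j)\big),\qquad Q_2:=\sum_{a,b}\big(\Psi_{ab}(f_a,f_b)-\Psi_{ab}(Jf_a,Jf_b)\big).$$
By \eqref{cp} we have $\omega_{ia}=\theta(f_a)e_i-\theta(e_i)f_a$, so
$$\Phi_{ij}=\|\theta_2\|^2\,e_i\wedge e_j+\theta_2\wedge\big(\theta(e_j)e_i-\theta(e_i)e_j\big).$$
For $i\neq j$, the first term takes the value $\|\theta_2\|^2$ on $(e_i,e_j)$ and the value $\|\theta_2\|^2\<Je_i,e_j\>^2$ on $(Je_i,Je_j)$. The second term vanishes on $(e_i,e_j)$. Therefore
$$Q_1=c_1\|\theta_2\|^2-2\sum_i(\theta_2\wedge e_i)(Je_i,J\theta_1)=c_1\|\theta_2\|^2+2\sum_i\<J\theta_1,e_i\>\<J\theta_2,e_i\>.$$
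Exchanging the roles of the two distributions gives
$$Q_2=c_2\|\theta_1\|^2+2\sum_a\<J\theta_1,f_a\>\<J\theta_2,f_a\>.$$
The two remaining sums add up to $\<J\theta_1,J\theta_2\>=0$. Hence the non-negative function $c_1\|\theta_2\|^2+c_2\|\theta_1\|^2$ has integral zero.
\end{proof}

\begin{thm}\label{rank}
Let $(M,g,J)$ be a compact K\"ahler manifold of real dimension $n\ge 4$, endowed with a conformal product structure of rank $r$ and Lee form $\theta$.

(i) If $r\ge2$, then $\theta$ vanishes identically.

(ii) If $r=1$, then $\theta$ vanishes on the line field $T_2$.
\end{thm}

\begin{proof}
If $\dim T_k\ge2$ and $c_k$ vanishes at some point, then $J$ maps each vector of the frame of $T_k$ to another one, up to sign. So $T_k$ is $J$-invariant at that point, and the same holds for its orthogonal complement.

$(i)$ By \eqref{zero}, both distributions are $J$-invariant on the open set where $\theta\ne0$. On this set we may thus apply \eqref{cp} to both sides of the identity $\<\nabla_ZX,U\>=\<\nabla_ZJX,JU\>$, which gives
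$$\theta(U)X-\theta(X)U=\theta(JU)JX-\theta(JX)JU,\qquad\forall X\in T_1,\ U\in T_2.$$
For non-zero $X$ and $U$, the vectors $X,JX,U,JU$ are linearly independent. Hence $\theta(X)=\theta(U)=0$, and the open set is empty.

$(ii)$ The dimension of $T_1$ is odd and at least $3$. Thus $c_1>0$ everywhere, and $\theta_2=0$ by \eqref{zero}.
\end{proof}

We next show that in rank $1$ the metric is locally a product. No orientability is assumed here.

\begin{prop}\label{split}
For a conformal product structure of rank $1$ on $(M,g)$, the Lee form is a section of $JT_2$ and the distribution $E:=(T_2\oplus JT_2)^\perp$ is $\nabla$-parallel. Moreover, the $1$-form $J\xi$ is closed for every local unit section $\xi$ of $T_2$.
\end{prop}

\begin{proof}
By Theorem \ref{rank} and \eqref{cp1} we have
\begin{equation}\label{nxi}
\nabla_Z\xi=\<Z,\xi\>\theta,\qquad\forall Z\in\T M.
\end{equation}
In particular, $\xi$ and $J\xi$ are parallel along the integrable distribution $T_1$. Let $X$ be a local section of $E$. Both $JX$ and $J\xi$ lie in $T_1$, so $R_{JX,J\xi}\xi=0$. Since $g$ is K\"ahler and $\<[X,\xi],\xi\>=\<X,\nabla_\xi\xi\>=\theta(X)$, we obtain
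$$0=R_{X,\xi}\xi=\nabla_X\theta-\nabla_{[X,\xi]}\xi=\nabla_X\theta-\theta(X)\theta.$$
Write $\theta=\theta_0+bJ\xi$, where $\theta_0$ is the component of $\theta$ in $E$, a globally defined vector field. As $\nabla_XJ\xi=0$, it follows that
$$X\big(\|\theta_0\|^2\big)=2\<\nabla_X\theta,\theta_0\>=2\theta(X)\|\theta_0\|^2 .$$
Taking $X=\theta_0$ at a maximum point of $\|\theta_0\|^2$ shows that this maximum is zero. Thus $\theta=bJ\xi$, and \eqref{nxi} becomes
$$\nabla_Z\xi=b\<Z,\xi\>J\xi,\qquad \nabla_ZJ\xi=-b\<Z,\xi\>\xi .$$
So $T_2\oplus JT_2$ is parallel, and $J\xi$ is closed because its covariant derivative is symmetric.
\end{proof}

Structures with $\theta\equiv0$ are just $\nabla$-parallel splittings. All others have rank $1$ and become orientable on a cover of degree at most $2$. The following result thus completes the classification.

\begin{thm}\label{class}
For a compact K\"ahler manifold $(M,g,J)$ of real dimension $n\ge4$, the three conditions below are equivalent.

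(i) There is an orientable conformal product structure of rank $1$ on $(M,g)$.

(ii) There are a simply connected K\"ahler manifold $(K,g_K)$, a function $\varphi\in C^\infty(\R^2)$, and an isometry from the universal cover of $(M,g)$ onto
$$\big(\R^2\times K,\ e^{-2\varphi}\di s^2+\di t^2+g_K\big),$$
under which each $\gamma\in\pi_1(M)$ acts by
\begin{equation}\label{deck}
\gamma(s,t,x)=(\gamma_0(s),\,t+t_0,\,\gamma_K(x)),
\end{equation}
with $\gamma_0\in C^\infty(\R)$, $t_0\in\R$ and $\gamma_K$ an isometry of $K$.

(iii) Some closed $1$-form of unit length on $M$ vanishes on a $\nabla$-parallel complex subbundle of $\T M$ of complex codimension $1$.
\end{thm}

\begin{proof}
$(i)\Longrightarrow(iii)$ Take a global unit section $\xi$ of $T_2$. By Proposition \ref{split}, the $1$-form $J\xi$ and the subbundle $E$ have the required properties.

$(iii)\Longrightarrow(ii)$ Denote the $1$-form by $\eta$ and the subbundle by $E$. The universal cover is complete and simply connected. By the de Rham decomposition theorem \cite{dr}, it is the Riemannian product $\Sigma\times K$ of two complete simply connected manifolds, tangent to the lifts of the parallel distributions $E^\perp$ and $E$ respectively. Here $\Sigma$ is a surface, and $K$ is K\"ahler since $JE=E$.

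The lift of $\eta$ is the differential of a function $t$. This function is constant along $K$, so it is a function on $\Sigma$ with unit gradient. The gradient flow $\psi_\tau$ is complete and satisfies $t\circ\psi_\tau=t+\tau$. Hence, with $C:=t^{-1}(0)\subset\Sigma$, the map $C\times\R\to\Sigma$, $(y,\tau)\mapsto\psi_\tau(y)$, is a diffeomorphism, whose inverse is $z\mapsto(\psi_{-t(z)}(z),t(z))$. The curve $C$ is then connected and simply connected, so it has a global coordinate $s\in\R$. In the resulting coordinates $(s,t)$ on $\Sigma$, the vector field $\p_t$ is the gradient of $t$. It has unit length and is orthogonal to $\p_s$, so the metric of $\Sigma$ has the form $e^{-2\varphi}\di s^2+\di t^2$.

A deck transformation preserves the lifts of $E^\perp$ and $E$, so it is the product of an isometry of $\Sigma$ and an isometry of $K$. It also preserves $\di t$ and $\p_t$, which gives \eqref{deck}.

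$(ii)\Longrightarrow(i)$ By \eqref{deck}, the line field $\R\p_s$ and the gradient $\p_t$ of $t$ descend to a line field $T_2$ and a unit vector field $\zeta$ on $M$. The plane field $T_2\oplus\R\zeta$ is parallel. For the local unit section $\xi=e^\varphi\p_s$ of $T_2$, the Koszul formula gives
$$\nabla_Z\xi=(\p_t\varphi)\<Z,\xi\>\zeta,\qquad\nabla_Z\zeta=-(\p_t\varphi)\<Z,\xi\>\xi.$$
Thus \eqref{cp1} holds with $\theta:=\nabla_\xi\xi=(\p_t\varphi)\zeta$, which does not depend on the sign of $\xi$ and is therefore defined on $M$. This is a conformal product structure of rank $1$.

It remains to ensure orientability, as we have not assumed the isometry in $(ii)$ to be holomorphic. If $\theta\equiv0$, then $\zeta$ is parallel and we replace $T_2$ by $\R\zeta$. Otherwise, Proposition \ref{split} shows that the parallel plane fields $T_2\oplus JT_2$ and $T_2\oplus\R\zeta$ agree at a point where $\theta\ne0$. They then agree everywhere, so $J\zeta$ spans $T_2$. In both cases the line field is orientable, and so is its orthogonal complement since $M$ is oriented.
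\end{proof}

\end{document}
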